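\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,enumitem}

\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cN}{\mathcal N}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cK}{\mathcal K}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\tb}{\tilde b}
\newcommand{\Op}{\operatorname{Op}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\title[Quasilinear Schr\"odinger equations outside an obstacle]{Quasilinear Schr\"odinger equations outside an obstacle: large data and short time}
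\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that general quasilinear Schr\"odinger systems in the exterior of a smooth obstacle, with Dirichlet boundary conditions, are locally well-posed for large data. The only geometric assumption is that the initial metric has no trapped generalized geodesics. The obstacle need not be convex or star-shaped, and geodesics may touch it to infinite order. This carries the theory of Kenig--Ponce--Vega and Marzuola--Metcalfe--Tataru over to boundary value problems. The proof rests on two further results. For a $C^1$ metric, nontrapping is equivalent to the existence of a smooth escape function which increases across reflections. Linear Schr\"odinger flows outside an obstacle, with time dependent nontrapping metrics and large complex first order terms, are well-posed in $L^2$.
\end{abstract}

\maketitle

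\section{Background and Statement of the Main Results}

This article concerns the initial-boundary value problem for general quasilinear Schr\"odinger systems. Let $d\ge2$, and let $\Omega\subset\R^d$ be the complement of a compact obstacle with smooth boundary. We study
\begin{equation}\label{qnls}
\left\{\begin{array}{l}
iu_t+g^{jk}(u,\nabla u)\p_j\p_ku=F(u,\nabla u),\qquad u:[0,T]\times\Omega\to\mathbb C^N,\\[1ex]
u|_{\p\Omega}=0,\qquad u(0)=u_0.
\end{array}\right.
\end{equation}
The functions $g$ and $F$ are smooth in the real sense, so they may depend on $\bar u$ and $\nabla\bar u$. The matrix $g$ is real, symmetric and positive definite. We call the problem \emph{quadratic} if
\begin{equation}\label{quad}
g(0)=I,\qquad F(y)=O(|y|^2)\quad\text{near }y=0,
\end{equation}
and \emph{cubic} if
\begin{equation}\label{cubic}
g(y)=I+O(|y|^2),\qquad F(y)=O(|y|^3)\quad\text{near }y=0.
\end{equation}
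No other structure is assumed. In particular there is no conserved energy.

In the whole space the problem is well understood. The linearized equation has first order terms which are not self-adjoint. As shown by Mizohata \cite{Miz} and Ichinose \cite{Ich}, their effect accumulates along geodesics, and this leads to decay and nontrapping hypotheses. Building on work of Doi \cite{Doi}, Kenig, Ponce and Vega \cite{KPV} proved local well-posedness for large nontrapping data in weighted Sobolev spaces of high order. Marzuola, Metcalfe and Tataru \cite{MMT1,MMT2,MMT3} obtained low regularity results in translation invariant spaces. Indefinite metrics were treated by Kenig, Ponce, Rolvung and Vega \cite{KPRV} and by Pineau and Taylor \cite{PT}. For small data and cubic interactions, Ifrim and Tataru \cite{IT} and Ifrim, Pineau and Tataru \cite{IPT} lowered the regularity further and constructed global solutions.

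Much less is known in the presence of a boundary. Local smoothing outside nontrapping obstacles was proved for smooth, time independent, self-adjoint operators by Burq, G\'erard and Tzvetkov \cite{BGT} and by Robbiano and Zuily \cite{RZ}. It is the basis of a theory for power nonlinearities. Audiard \cite{Aud} studied linear dispersive boundary problems using Kreiss symmetrizers. We know of no earlier well-posedness result for the general class \eqref{qnls}.

There are two reasons for this gap. First, the known smoothing estimates cannot be applied perturbatively. They recover one derivative, whereas $g(t)-g(0)$ multiplies two, and the first order terms are large. Second, the multipliers of \cite{Doi,KPV,MMT3} are obtained by integrating along the Hamilton flow. Outside an obstacle this flow jumps at reflections, degenerates at glancing points, and may fail to be unique \cite[Section 24.3]{Hor}.

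We describe the rays in a way which needs neither smoothness nor uniqueness. Let $r(x)$ be the signed Euclidean distance to $\p\Omega$, positive in $\Omega$, and let $n=\nabla r$.

\begin{defn}\label{d:ray}
Let $g\in C^1(\overline\Omega)$ be positive definite, and let $p=g^{jk}\xi_j\xi_k$. A \emph{generalized bicharacteristic} is a curve $(x(t),\xi(t))$ in $\overline\Omega\times\R^d$, with $x$ locally Lipschitz and $\xi$ locally of bounded variation, such that $p(x,\xi)=1$ almost everywhere and
\[
\dot x=p_\xi,\qquad d\xi=-p_x\,dt+n(x)\,d\varkappa .
\]
Here $\varkappa\ge0$ is a Radon measure supported where $x(t)\in\p\Omega$. The metric is \emph{nontrapping} if no generalized bicharacteristic defined on $[0,\infty)$ remains in a bounded set.
\end{defn}

This is the motion of a particle under a one-sided constraint, as in \cite{Sch}. For smooth metrics these curves are generalized bicharacteristics in the sense of Melrose and Sj\"ostrand \cite{MS}, see Remark~\ref{r:MS}. Hence every obstacle which is nontrapping in the usual sense is allowed.

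The equation and the datum $u_0\in H^{2k}(\Omega)$ formally determine the derivatives $u_j=\p_t^ju(0)$ for $j\le k$. As usual, $u_0$ is called \emph{compatible} if $u_0,\dots,u_{k-1}\in H^1_0(\Omega)$. We call $u_0$ nontrapping if the metric $g(u_0,\nabla u_0)$ is. Our main result is as follows.

\begin{thm}\label{t:quad}
Let $s=2k>\frac d2+5$ be an even integer. Then the quadratic problem \eqref{qnls}, \eqref{quad} is locally well-posed for compatible nontrapping data of any size in $H^s(\Omega)\cap L^2(\Omega,\la x\ra^{2s}dx)$.
\end{thm}

For cubic interactions no weight is needed.

\begin{thm}\label{t:cubic}
Let $s$ be as above. Then the cubic problem \eqref{qnls}, \eqref{cubic} is locally well-posed for compatible nontrapping data of any size in $H^s(\Omega)$.
\end{thm}

\begin{rem}\label{r:wp}
Let $\cH^s$ denote the space in either theorem, and let $u_*\in\cH^s$ be compatible and nontrapping. Well-posedness means that there is a time $T>0$ such that the following hold for all compatible data $u_0$ in a neighborhood of $u_*$.
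\begin{enumerate}[label=(\roman*)]
\item There is a unique solution $u\in C([0,T];\cH^s)$.
\item The metric $g(u(t),\nabla u(t))$ is nontrapping for $0\le t\le T$.
\item The map $u_0\mapsto u$ is continuous from $\cH^s$ to $C([0,T];\cH^s)$, and is Lipschitz with respect to the $L^2$ distance.
\end{enumerate}
\end{rem}

\begin{rem}
Suppose that the obstacle is nontrapping for the Euclidean metric. Then the theorems apply to all small compatible data, and when $g\equiv I$ they apply to all compatible data. We have not optimized the function spaces. The exponent $s$ is larger than in \cite{MMT3}, and in the quadratic case we use weights instead of the $l^1H^s$ spaces. Thus nothing new is claimed when the obstacle is empty. We treat only the Dirichlet condition and positive definite metrics.
\end{rem}

The main new ingredients are Theorem~\ref{t:escape}, on escape functions, and Theorem~\ref{t:linear}, on the linear flow. Escape functions with a sign condition at the boundary go back to Morawetz, Ralston and Strauss \cite{MRS}. Our construction borrows the idea behind the converse Lyapunov theorems for cone fields and differential inclusions \cite{Sul,CLS,BS}. It does not use the theorem on propagation of singularities. A different approach to $C^1$ metrics with boundary, for the wave equation and based on defect measures, is due to Burq, Dehman and Le Rousseau \cite{BDL}.

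Section~\ref{s:spaces} fixes the notation, and Section~\ref{s:outline} describes the strategy. The nonlinear estimates are in Section~\ref{s:mult}. In Section~\ref{s:nontrap} we construct the escape function, and in Section~\ref{s:linear} we use it to study the linear flow. Theorems~\ref{t:quad} and~\ref{t:cubic} are proved together in Section~\ref{s:proof}.

\section{Function Spaces and Notations}\label{s:spaces}

We write $\|\cdot\|$ and $\la\cdot,\cdot\ra$ for the $L^2$ norm and inner product, the latter being linear in the first argument. We set $D=H^2\cap H^1_0(\Omega)$. The exponent $s=2k>\frac d2+5$ is fixed. For even $\sigma$, the space $\cH^\sigma$ is $H^\sigma\cap L^2(\la x\ra^{2\sigma}dx)$ in the quadratic case and $H^\sigma$ in the cubic case. On $[0,T]\times\Omega$, always with $T\le1$, we use the norms
\begin{gather*}
\|v\|_{E^j}=\sum_{l\le j}\|\p_t^lv\|_{L^\infty H^{2j-2l}},\\
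\|u\|_{hi}=\sum_{l\le k-1}\|\p_t^lu\|_{L^\infty H^{s-2l}},\qquad
\|u\|_{lo}=\sum_{l\le k-2}\|\p_t^lu\|_{L^\infty H^{s-2l-1}}.
\end{gather*}
By interpolation,
\begin{equation}\label{lo}
\|\p_t^lu(t)-\p_t^lu(0)\|_{H^{s-2l-1}}\lesssim T^{1/2}\|u\|_{hi},\qquad l\le k-2.
\end{equation}
Let $\omega\ge\frac12$ satisfy $|\nabla^j\omega|\lesssim_j\omega$. Interpolating on unit cubes, where $\omega$ is essentially constant, gives
\begin{equation}\label{interp}
\|\omega^av\|_{H^{\sigma-a}}\lesssim\|v\|_{H^\sigma}+\|\omega^{a'}v\|_{H^{\sigma-a'}},\qquad 0\le a\le a'\le\sigma.
\end{equation}

To measure the decay of coefficients we set $\mu=\la x\ra^{-3/2}$ and
\[
\|f\|_{\cM}=\inf\{\|\nu\|:\ |f|\le\mu*\nu\},
\]
where $\nu\ge0$ is a measure on $\R^d$ of total mass $\|\nu\|$. If $f$ depends on other variables, such as time, then $\nu$ must be independent of them. With $\mathcal Q$ ranging over unit cubes,
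\begin{equation}\label{Mnorm}
\|f\|_{\cM}\lesssim\min\Big(\sup\la x\ra^{3/2}|f|,\ \sum_{\mathcal Q}\sup_{\mathcal Q}|f|\Big).
\end{equation}
A \emph{weight of mass $B$} is a function $m=\mu+\mu*\nu$ with $\|\nu\|\le B$. It satisfies $\mu\le m\le1+B$ and $|\nabla^jm|\lesssim_jm$. A metric $g$ is \emph{asymptotically flat} if $\|1_{|x|>R}(g-I,\nabla g)\|_{\cM}\to0$ as $R\to\infty$.

We use the standard semiclassical calculus \cite{Zw}. Here $h$ is a small parameter, $\Op$ is the Weyl quantization, and $H^j_h$ is the Sobolev space built on $h\nabla$. We need the following form of the sharp G{\aa}rding inequality, compare \cite{Tat}. Let $\sigma(x,\xi)\ge0$ be a Hermitian matrix symbol, supported in a fixed ball in $\xi$, with $\p_x^\alpha\p_\xi^\beta\sigma$ bounded for $|\alpha|\le2$ and all $\beta$. Then
\begin{equation}\label{garding}
\Op(\sigma)\ge-Ch.
\end{equation}
Indeed, the Gaussian average of $\sigma$ at scale $h^{1/2}$ has a nonnegative quantization. It differs from $\sigma$ by $O(h)$ in the Schwartz class in $\xi$, uniformly in $x$, and Schur's test applies to the difference.

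Near the boundary we use collar coordinates $(y,r)\in\p\Omega\times(-r_0,r_0)$, with dual variables $(\xi',\xi_r)$. A \emph{tangential symbol} is a smooth function of $(y,r,\xi')$ which is compactly supported in $r$ and independent of $\xi'$ for large $|\xi'|$. Quantizing it on $\p\Omega$ for each $r$ gives a \emph{tangential operator}.

Finally, we use the Coifman--Meyer theorem \cite{CM}: if $P$ is a Fourier multiplier on $\R$ with symbol in $S^1$, and $\beta$ is Lipschitz, then
\begin{equation}\label{CM}
\|[P,\beta]\|_{L^2\to L^2}\lesssim\|\beta'\|_{L^\infty}.
\end{equation}

\section{Outline of the Proof}\label{s:outline}

{\bf 1. The linearized equation.} We write \eqref{qnls} as $u_t=\cN(u)$. The derivative of $\cN$ is a real linear operator of the form
\begin{equation}\label{A}
\cA v=i\big(\p_jg^{jk}\p_kv+b\cdot\nabla v+\tb\cdot\nabla\bar v\big)+Kv,
\end{equation}
with matrix coefficients $b,\tb$ and with $K$ of order zero. The heart of the matter is an $L^2$ bound for the flow $v_t=\cA v$.

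\medskip
{\bf 2. The escape function.} We replace each reflection by a continuous motion of $\xi$ through the ball $\{p\le1\}$, in the direction $n$. Generalized bicharacteristics then become Lipschitz solutions of a differential inclusion. The longest lifetime of an approximate solution, after mollification and a change of sign, is an escape function. Exponentiating it gives a multiplier which beats the large coefficient $b$.

\medskip
{\bf 3. Localization in time frequency.} Spatial frequency localization does not respect the boundary condition, so we localize the time frequency instead. This confines the solution to a thin shell $\{p\approx1\}$, on which the multiplier may be taken affine in $\xi_r$. The boundary term then has a favorable sign. The $\tb$ term is nonresonant, because conjugation reverses the time frequency.

\medskip
{\bf 4. Energy bounds.} The multiplier gives an exponentially weighted space-time estimate in the style of Kreiss \cite{Kr}. A duality argument turns it into a fixed time $L^2$ bound. For hyperbolic problems the corresponding step is due to Rauch \cite{Ra}.

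\medskip
{\bf 5. The nonlinear problem.} We differentiate only in time, and recover spatial regularity by ellipticity. This follows the method of Dafermos and Hrusa \cite{DH} and Kato \cite{Ka} for hyperbolic boundary problems.

\section{Multilinear and nonlinear estimates}\label{s:mult}

For the linearized operator $\cA(u)$, the coefficients $g-I$, $\nabla g$, $b$, $\tb$ and those of $K$ are smooth functions of $U=(u,\nabla u,\nabla^2u)$ which vanish at $U=0$. In the cubic case the first four vanish to second order. We also have
\begin{equation}\label{Abar}
\cN(u)-\cN(u')=\bar\cA(u-u'),\qquad\bar\cA=\int_0^1\cA(\theta u+(1-\theta)u')\,d\theta,
\end{equation}
and $\bar\cA$ is again of the form \eqref{A}. For a time dependent $u$ we write $\cA^{(l)}=\p_t^l[\cA(u(t))]$.

\begin{lemma}\label{l:prod}
a) If $1\le l\le k-1$ and $0\le\sigma\le s-2-2l$, then
\[
\|\cA^{(l)}v\|_{H^\sigma}\le C(\|u\|_{hi})\|v\|_{H^{\sigma+\max(2,2l-2)}}.
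\]
b) If $0\le l\le k-2$ and $0\le\sigma\le s-3-2l$, then
\[
\|\cA^{(l)}v\|_{H^\sigma}\le C(\|u\|_{lo})\|v\|_{H^{\sigma+\max(2,2l)}}.
\]
In both cases the operators are locally Lipschitz functions of $u$, at each fixed time, in the indicated norms.

c) If $\eps$ is small in terms of $\|u\|_{H^{s-1}}$, then $1-\eps\cA$ is an isomorphism from $H^{\sigma+2}\cap H^1_0$ onto $H^\sigma$ for $0\le\sigma\le s-3$. The bounds depend only on $\eps$ and $\|u\|_{H^{s-1}}$. The same holds for $\bar\cA$.
\end{lemma}

\begin{proof}
We use the rule $H^{\sigma_1}\cdot H^{\sigma_2}\subset H^\sigma$, valid for $0\le\sigma\le\min(\sigma_1,\sigma_2)$ and $\sigma_1+\sigma_2-\sigma>\frac d2$. Write $\cA$ in nondivergence form. By this rule and the Moser estimates, $\|u\|_{hi}$ controls $\p_t^l(g-I)$ in $H^{s-1-2l}$, and the $l$-th time derivatives of the other coefficients in $H^{s-2-2l}$. The norm $\|u\|_{lo}$ gives one derivative less. Another application of the rule proves (a) and (b), since $\sigma_1+\sigma_2-\sigma\ge s-5$ in each product.

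For (c), the operator $i\p_jg^{jk}\p_k$ is skew-adjoint with domain $D$, and $(1-i\eps\p_jg^{jk}\p_k)^{-1}$ maps $L^2$ to $H^1$ with norm $O(\eps^{-1/2})$. A Neumann series gives the case $\sigma=0$. The other cases follow by elliptic regularity.
\end{proof}

The next lemma is the only place where we distinguish the two mechanisms of decay.

\begin{lemma}\label{l:decay}
Let $\beta$ be one of $g-I,\nabla g,b,\tb$, viewed as a function of $U$.

a) The map $u_0\mapsto\beta(U_0)$ is locally Lipschitz from $\cH^s$ to $\cM$, and $g(u_0,\nabla u_0)$ is asymptotically flat.

b) Suppose that $\|u\|_{hi}\le M$, and in the quadratic case also that $\|\la x\ra^{s-2}u\|_{L^\infty H^2}\le M$. Then
\[
\big\||t-t'|^{-1/2}\big(\beta(U(t))-\beta(U(t'))\big)\big\|_{\cM}\le C(M).
\]
\end{lemma}

\begin{proof}
In the quadratic case, \eqref{interp} bounds $\la x\ra^4u$ in $H^{s-4}$. In particular $|U|\lesssim\la x\ra^{-2}$, and the same linear estimate for differences gives (a). For $f=u(t)-u(t')$ we have
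\[
\|\la x\ra^2f\|_{C^2}\lesssim\|\la x\ra^2f\|_{H^{s-3}}\lesssim\|f\|_{H^{s-2}}^{1/2}\|\la x\ra^4f\|_{H^{s-4}}^{1/2}\lesssim M|t-t'|^{1/2}.
\]
This gives (b), by \eqref{Mnorm}.

In the cubic case $|\beta(U)-\beta(U')|\lesssim(|U|+|U'|)|U-U'|$ on bounded sets. On each cube $\mathcal Q$,
\[
|U(0)|\lesssim\|u(0)\|_{H^{s-2}(\mathcal Q)},\qquad|U(t)-U(t')|\lesssim|t-t'|^{1/2}\|u_t\|_{L^2H^{s-2}(\mathcal Q)}.
\]
These norms are square summable in $\mathcal Q$. Both claims follow from \eqref{Mnorm} and the Cauchy--Schwarz inequality.
\end{proof}

In the quadratic case we also need to propagate weights.

\begin{lemma}\label{l:weights}
Let $\cA$ be as in \eqref{A}, with $g$ Lipschitz and uniformly positive definite, with $|b|+|\tb|\lesssim\la x\ra^{-1}$, and with $K$ a bounded multiplication. Let $2\le\sigma\le s$.

a) For small $\eps$ and $v\in D$ we have $\|\la x\ra^\sigma v\|_{H^2}\lesssim_\eps\|\la x\ra^\sigma(1-\eps\cA)v\|$. This only requires that $b,\tb$ be bounded.

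b) Let $v\in L^\infty(H^\sigma\cap H^1_0)$ solve $v_t=\cA v$, with $\la x\ra^\sigma v(0)\in L^2$. Then $\la x\ra^\sigma v\in C([0,T];L^2)$, and
\[
\Big|\frac d{dt}\|\la x\ra^\sigma v\|^2\Big|\lesssim\|\la x\ra^\sigma v\|^2+\|v\|_{H^\sigma}^2.
\]
\end{lemma}

\begin{proof}
We use the bounded weights $\omega=(\la x\ra^{-1}+\theta)^{-1}$ and let $\theta\to0$. Conjugation by $\omega^\sigma$ changes only the lower order coefficients, by uniformly bounded amounts. This proves (a). For (b), we integrate by parts and use $|\nabla\omega|\le1$ and $\omega\le\la x\ra$ to get
\[
\Big|\frac d{dt}\|\omega^\sigma v\|^2\Big|\lesssim\|\omega^\sigma v\|\big(\|\omega^\sigma v\|+\|\omega^{\sigma-1}\nabla v\|\big).
\]
By \eqref{interp} the last norm is $\lesssim\|v\|_{H^\sigma}+\|\omega^\sigma v\|$. Gr\"onwall's inequality allows us to pass to the limit. Finally, $\la x\ra^\sigma v$ is weakly continuous and has a continuous norm, so it is continuous.
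\end{proof}

\section{Nontrapping metrics}\label{s:nontrap}

We write $H_p=p_\xi\cdot\p_x-p_x\cdot\p_\xi$. Fix a ball $B_R$ containing the obstacle, and consider the following compact sets and vector fields:
\begin{align*}
Y_1&=\{x\in\overline\Omega\cap\overline{B}_R,\ p=1\},& V_1&=H_p,\\
Y_2&=\{x\in\p\Omega,\ p\le1\},& V_2&=n(x)\cdot\p_\xi.
\end{align*}

\begin{thm}\label{t:escape}
Let $g\in C^1(\overline\Omega)$ be positive definite. The following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item No generalized bicharacteristic defined on $[0,\infty)$ remains in $\overline B_R$.
\item There is a function $q\in C^\infty(\R^{2d})$ with $V_iq\ge1$ on $Y_i$ for $i=1,2$.
\end{enumerate}
\end{thm}

\begin{proof}
Assume (b). Along a generalized bicharacteristic, each jump of $\xi$ traverses a segment of $Y_2$ in the direction $V_2$. The chain rule gives $dq\ge dt$ while the curve is in $\overline B_R$. Since $q$ is bounded on $Y_1$, (a) follows.

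Now assume (a). An \emph{$\eps$-chain} is a finite sequence $z_0,\dots,z_J$ in $\R^{2d}$ such that
\[
z_{j+1}=z_j+\sigma_jV_{i_j}(z_j'),\qquad0<\sigma_j<\eps,\quad z_j'\in Y_{i_j},\quad|z_j-z_j'|<\eps.
\]
Its \emph{duration} is $\sum\sigma_j$. We claim that for some $\eps>0$ the durations are bounded.

If not, we take $\eps$-chains of duration at least $\eps^{-1}$ and let $\eps\to0$. Along a subsequence, their linear interpolants converge locally uniformly to a Lipschitz curve $z=(x,\xi):[0,\infty)\to Y_1\cup Y_2$. We may also assume that the indicator functions of the steps of type $i$ converge weak-$*$, to functions $\alpha_i\ge0$. Since the $V_i$ are continuous, we have almost everywhere
\[
z'(\sigma)=\alpha_1V_1(z)+\alpha_2V_2(z),\qquad\alpha_1+\alpha_2=1,\qquad\alpha_i=0\text{ where }z\notin Y_i.
\]
Set $t(\sigma)=\int_0^\sigma\alpha_1$. Suppose that $t$ is bounded. Then $x(\sigma)$ converges to a point $x_\infty$, and $x_\infty\in\p\Omega$ because $\int\alpha_2=\infty$. For large $\sigma$ we get $(n(x_\infty)\cdot\xi)'\ge\frac12\alpha_2-C\alpha_1$, which contradicts the boundedness of $\xi$. Hence $t(\sigma)\to\infty$.

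Let $\sigma(t)$ be the right continuous inverse of $t(\sigma)$, and let $\varkappa$ be the push-forward of $\alpha_2\,d\sigma$ by $t(\sigma)$. The push-forward of $\alpha_1\,d\sigma$ is $dt$, and $x$ is constant on each interval where $t$ is constant. Therefore $z(\sigma(t))$ is a generalized bicharacteristic on $[0,\infty)$ which remains in $\overline B_R$. This contradicts (a) and proves the claim.

Fix $\eps$ as in the claim. Let $\tau(z)\ge0$ be the supremum of the durations of the $\eps$-chains starting at $z$. This function is bounded. It is lower semicontinuous, since a small translate of a chain is again a chain. By adding a first step to a chain we see that
\[
\tau(z)\ge\sigma+\tau(z+\sigma V_i(z'))\qquad\text{if }z'\in Y_i,\ |z-z'|<\eps,\ 0<\sigma<\eps.
\]
Let $-q$ be the convolution of $\tau$ with a smooth probability density supported in $B_{\eps/2}$. Then $q(z'+\sigma V_i(z'))\ge q(z')+\sigma$ for $z'\in Y_i$. Letting $\sigma\to0$ gives (b).
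\end{proof}

\begin{rem}\label{r:MS}
Let $g$ be smooth, and use geodesic normal coordinates, in which $p=\xi_r^2+p_1(r,y,\xi')$. Along a curve as in Definition~\ref{d:ray} we have $\xi_r^2=1-p_1$, so $\frac d{dt}\xi_r^2=-2\xi_r\p_rp_1$. Consider a contact time $t_0$. If $p_1<1$ there, the contact is an isolated specular reflection. If $p_1=1$, there are three cases.
\begin{itemize}
\item If $\p_rp_1<0$, then $r$ is strictly convex near $t_0$. The contact is isolated and $\varkappa=0$ nearby.
\item If $\p_rp_1>0$, then $E=\xi_r^2+r\p_rp_1$ satisfies $|\dot E|\lesssim r\lesssim E$. So $E=0$ near $t_0$, and the ray glides.
\item If $\p_rp_1=0$, then $|\frac d{dt}\xi_r^2|\lesssim|t-t_0||\xi_r|$, so $\xi_r=O(|t-t_0|^2)$.
\end{itemize}
These are the defining properties of generalized bicharacteristics in \cite[Section 24.3]{Hor}.
\end{rem}

Next we turn the escape function into a global multiplier which can be quantized up to the boundary.

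\begin{prop}\label{p:W}
Let $g_0\in C^1(\overline\Omega)$ be positive definite, asymptotically flat and nontrapping, and let $B\ge1$. There are constants $\eta,c,C>0$ with the following property. For each weight $m$ of mass $B$ there is a real symbol
\[
W=W^\flat(x,\xi)+t_0(y,r,\xi')+t_1(y,r,\xi')\xi_r .
\]
Here $t_0,t_1$ are tangential symbols, and $t_1\le-c$ at $r=0$. The symbol $W^\flat$ is nonnegative, smooth, and supported in $\{r\ge r_0/2,\ |\xi|\le C\}$. All derivatives of $W^\flat,t_0,t_1$ are bounded independently of $m$. For every metric $g$ such that
\begin{equation}\label{gclose}
|g-I|+|\nabla g|\le m,\qquad|g-g_0|+|\nabla(g-g_0)|\le\eta m,
\end{equation}
we have
\begin{align}
W\ge c,\quad-H_pW&\ge2m|\xi|W+cm&&\text{if }x\in\overline\Omega,\ |p-1|\le\eta,\label{W1}\\
-H_pW&\ge-Cm&&\text{if }|x|\ge C.\label{W2}
\end{align}
\end{prop}

\begin{proof}
Write $m=\mu+\mu*\nu$, and let $p_0$ be the symbol of $g_0$. All constants below are independent of $\nu$.

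\emph{Step 1. The far region.} The function $a_0=2\la x\ra-\la x\ra^{1/2}$ has bounded derivatives, with $|\nabla a_0|\le2$ and $\nabla^2a_0\ge\frac14\mu I$. Let $\eps\le\frac18$ be a small universal constant. Choose $R\ge1$, with the collar contained in $B_R$, and $\nu_R$ with $\|\nu_R\|\le\eps^2$, so that $|g_0-I|+|\nabla g_0|\le\mu*\nu_R$ for $|x|\ge R$. Set
\[
\nu'=\eps^{-1}\nu_R+\eps B^{-1}\nu,\qquad a(x)=a_0(x)+\int\big(a_0(x-x')-a_0(x')\big)\,d\nu'(x').
\]
Then $a$ has bounded derivatives, $|x|/2\le a\le3\la x\ra$, and $\nabla^2a\ge\frac14(\mu+\mu*\nu')I$.

Let $R'=10\la R\ra$. Let $0\le\psi\le1$ be a cutoff equal to $1$ on $B_{R'}$, supported in $B_{2R'}$, with $|\nabla\psi|\le1$. Put $g_c=I+\psi(g_0-I)$. For $|x|\ge R$,
\begin{equation}\label{convex}
H_{p_0}(\nabla a\cdot g_c\xi)=2\nabla^2a(\xi,\xi)+O\big((\mu*\nu_R)|\xi|^2\big)\ge\frac{\eps}{2B}m|\xi|^2.
\end{equation}
Let $\chi$ be smooth and nondecreasing, equal to $0$ below $4\la R\ra$ and to $1$ above $5\la R\ra$. Define $q_1=\chi(a)\nabla a\cdot g_c\xi$. This vanishes on $B_R$. Since $g_c=g_0$ on the support of $\chi'(a)$, the contribution of $\chi'$ to $H_{p_0}q_1$ is nonnegative. Thus $H_{p_0}q_1\ge0$ everywhere, and $H_{p_0}q_1\gtrsim m|\xi|^2$ for $|x|\ge R'$.

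\emph{Step 2. The global weight.} Let $q_2$ be given by Theorem~\ref{t:escape} for the radius $R'$, and set $q=\psi q_2+C_1q_1$. If $C_1$ is large, then $H_{p_0}q\gtrsim m$ on the shell $\Sigma=\{x\in\overline\Omega,\ p_0=1\}$. This remains true when we replace $g_c$ by a smooth $C^1$ approximation equal to $I$ outside $B_{3R'}$. Now $q$ is smooth, and bounded for bounded $\xi$. For $C_2$ large, $W_0=e^{-C_2q}$ satisfies
\begin{equation}\label{W0}
W_0\gtrsim1,\quad-H_{p_0}W_0\ge(2|\xi|+2)mW_0\ \text{ on }\Sigma,\qquad\p_{\xi_r}W_0<0\ \text{ on }Y_2.
\end{equation}
In the collar $W_0$ does not depend on $\nu$.

\emph{Step 3. The boundary.} Let $P$ be a polynomial in $(x,\xi)$ which is $C^1$ close to $W_0$ for $x$ in the collar and $\xi$ in a large ball. Euclidean division in the variable $\xi_r$ gives
\[
P=(p_0-1)P_1+\rho_0(y,r,\xi')+\rho_1(y,r,\xi')\xi_r,
\]
where $P_1,\rho_0,\rho_1$ are of class $C^1$. The first term vanishes on $\Sigma$, and so does its derivative along $H_{p_0}$.

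Let $Z$ be the projection of the part of $\Sigma$ over the closed collar to the variables $(y,r,\xi')$. At a point of $Z$ with $r=0$, the number $\rho_1$ is the average of $\p_{\xi_r}P$ over the segment joining the two, possibly equal, roots of $p_0-1$. This segment lies in $Y_2$, so $\rho_1<0$ there. We replace $\rho_0,\rho_1$ by smooth $C^1$ approximations. We then choose a compactly supported cutoff $0\le\zeta\le1$, equal to $1$ near $Z$, whose restriction to $r=0$ is supported in $\{\rho_1<0\}$. Let $0\le\theta(r)\le1$ equal $1$ for $|r|\le r_0/2$ and be supported in the collar. Let $\vartheta_0(\xi)\ge0$ be a radial cutoff equal to $1$ on a large ball. We set
\[
t_0=\theta\zeta\rho_0,\qquad t_1=\theta(\zeta\rho_1-1+\zeta),\qquad W^\flat=1_\Omega(1-\theta)\vartheta_0W_0.
\]
Then $t_1\le-c$ at $r=0$. On $\Sigma$, the functions $W$ and $H_{p_0}W$ are as close as we wish to $W_0$ and $H_{p_0}W_0$, and they agree with them outside the collar. Hence $-H_{p_0}W\ge(2|\xi|+1)mW$ and $W\gtrsim1$ on $\Sigma$.

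\emph{Step 4. Perturbations.} These inequalities persist, with smaller margins, for $|p_0-1|$ small. In $B_{3R'}$ this follows from uniform continuity. Outside $B_{3R'}$ it follows from \eqref{convex}, which holds for all $\xi$. Under \eqref{gclose}, and for bounded $\xi$, we have $p-p_0=O(\eta)$ and $H_pW-H_{p_0}W=O(\eta m)$. This gives \eqref{W1} for small $\eta$.

For $|x|\ge3R'$ we have $W=\vartheta_0(\xi)e^{-C_1C_2\nabla a\cdot\xi}$. Since $a$ is convex, $-H_{|\xi|^2}W\ge0$. Also $H_pW-H_{|\xi|^2}W=O(m)$, which proves \eqref{W2}.
\end{proof}

\begin{cor}\label{c:stable}
Every $C^1$ metric satisfying \eqref{gclose} is nontrapping.
\end{cor}

\begin{proof}
Along its generalized bicharacteristics, $dW=H_pW\,dt+t_1\,d\varkappa\le-c\mu\,dt$, while $W\ge c$.
\end{proof}

\section{The Linear Flow}\label{s:linear}

In this section we study the problem
\begin{equation}\label{lin}
v_t=\cA(t)v+f,\qquad v|_{\p\Omega}=0,\qquad v(0)=v_0,
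\end{equation}
with $\cA$ as in \eqref{A}. We fix $g_0$ as in Proposition~\ref{p:W} and a constant $B\ge1$. The coefficients are subject to three conditions.
\begin{itemize}
\item Large size: $g\ge B^{-1}I$, and
\begin{equation}\label{size}
\|g\|_{L^\infty C^3}+\|(b,\tb)\|_{L^\infty C^2}+\|\p_t(g,\nabla g,b,\tb)\|_{L^\infty}+\sup_t\|K\|_{L^2\to L^2}\le B.
\end{equation}
\item Decay:
\begin{equation}\label{decay}
\|(g-I,\nabla g,b,\tb)\|_{\cM}+\big\||t-t'|^{-1/3}\big((b,\tb)(t)-(b,\tb)(t')\big)\big\|_{\cM}\le B.
\end{equation}
\item Closeness to a nontrapping metric:
\begin{equation}\label{close}
\|(g-g_0,\nabla(g-g_0))\|_{\cM}\le\eta.
\end{equation}
\end{itemize}
Adjoints are taken with respect to $\Re\la\cdot,\cdot\ra$. A \emph{weak solution} is a function in $L^2_{loc}L^2$ which satisfies the equation when tested against functions in $H^1L^2\cap L^2D$ with compact support in time.

\begin{thm}\label{t:linear}
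There is $\eta=\eta(g_0,B)>0$ such that the following hold under \eqref{size}--\eqref{close}.

a) For $v_0\in L^2$ and $f\in L^1L^2$ there is a unique weak solution $v\in C([0,T];L^2)$ of \eqref{lin}, and
\begin{equation}\label{L2}
\|v\|_{L^\infty L^2}\le C(g_0,B)\big(\|v_0\|+\|f\|_{L^1L^2}\big).
\end{equation}
b) If in addition $K$ is Lipschitz in $t$, $v_0\in D$ and $f\in W^{1,1}L^2$, then $v\in C^1L^2\cap CD$.
\end{thm}

By \eqref{decay} and \eqref{close} there is a weight $m$ of mass $B+3$ which dominates all the functions in \eqref{decay} and for which \eqref{gclose} holds. We take $\eta$ and $W$ from Proposition~\ref{p:W}. Implicit constants may depend on $g_0$ and $B$.

\subsection{The multiplier at fixed time}

We fix $t$, extend the coefficients into the obstacle, and set $A=-\p_jg^{jk}\p_k$. We quantize $W$ as
\[
Q=\chi\Op(W^\flat)\chi+T_0+T_1hD_r .
\]
Here $\chi(x)$ is supported in $\Omega$ and equals $1$ on the support of $W^\flat$. The operator $T_0+T_1hD_r$ is the formally symmetric part of a quantization of $t_0+t_1\xi_r$. Thus $T_0,T_1$ are tangential operators with principal symbols $t_0,t_1$. The operator $Q$ is independent of $t$, is symmetric on $H^1_0$, and is bounded from $H^1_h$ to $L^2$.

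For $w\in D$, extended by zero, we write
\[
e=(h^2A-1)w\ \text{ in }\Omega,\qquad\psi=h\p_rw|_{\p\Omega}.
\]
Let $\rho$ be either $1$ or $m$. By elliptic regularity,
\begin{equation}\label{ell}
\|\sqrt\rho\,w\|_{H^2_h(\Omega)}\lesssim\|\sqrt\rho\,w\|+\|\sqrt\rho\,e\|.
\end{equation}
Errors will be measured by
\[
\cE_\rho^2=\|\sqrt\rho\,e\|^2+h\big(\|\psi\|^2+\|w\|^2+\|e\|^2\big).
\]

We consider real quadratic forms $\cF(w)$ which, up to $O(h)\|w\|^2_{H^2_h(\Omega)}$, are finite sums of terms
\begin{equation}\label{form}
\Re\la\beta(x)S(hD)^\alpha w,(hD)^{\alpha'}w\ra_\Omega,\qquad|\alpha|\le2,\quad|\alpha'|\le1.
\end{equation}
Here $\beta$ is a matrix bounded in $C^2$. The operator $S$ is either tangential, or is a semiclassical operator supported in $\Omega$ whose symbol has bounded $\xi$ support. The symbol $\sigma$ of $\cF$ is the Hermitian part of the sum of the corresponding principal symbols.

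\begin{lemma}\label{l:garding}
Suppose that $\sigma\ge c\rho$ for $x\in\overline\Omega$, $|p-1|\le\eta$, and that $\sigma\ge-C\rho$ for $|x|\ge C$. Then, for small $h$,
\[
\cF(w)\ge\frac c8\|\sqrt\rho\,w\|^2-C'\cE_\rho^2.
\]
\end{lemma}

\begin{proof}
As a distribution on $\R^d$, $(h^2A-1)w=1_\Omega e-hg^{rr}\psi\,\delta_{\p\Omega}$. The trace inequality $\|\phi\|_{L^2(\p\Omega)}\lesssim h^{-1/2}\|\phi\|_{H^1_h}$ therefore gives
\begin{equation}\label{zeroext}
\|(h^2A-1)(\sqrt\rho\,w)\|_{H^{-1}_h(\R^d)}\lesssim\cE_\rho.
\end{equation}
Let $\vartheta(\xi)$ be a cutoff equal to $1$ on a large ball. The operator $h^2A-1$ is coercive on $H^1_h$ functions with Fourier support outside this ball, and $[g,\vartheta(hD)]=O(h)$. Hence
\begin{equation}\label{high}
\|(1-\vartheta(hD))(\sqrt\rho\,w)\|_{H^1_h(\R^d)}\lesssim\cE_\rho.
\end{equation}

We claim that
\begin{equation}\label{reduce}
\cF(w)=\la\Op(\vartheta^2\sigma)w,w\ra+O\big(\cE_\rho\|\sqrt\rho\,w\|+\cE_\rho^2\big).
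\end{equation}
For the terms supported in $\Omega$ this is the usual calculus, with error $O(h)\|w\|^2$. Consider a tangential term. It lives in the collar, where $\rho\approx1$. Since $S$ acts at fixed $r$, we may write it as the real part of $\la1_\Omega(hD)^\alpha w,S^*\beta^*(hD)^{\alpha'}w\ra_{\R^d}$. By \eqref{ell} and \eqref{high}, we may replace $w$ by $\vartheta(hD)w$ in the second argument. That argument is then bounded in $H^2_h(\R^d)$ by $\|\sqrt\rho\,w\|+\cE_\rho$.

The first argument differs from the distributional derivative $(hD)^\alpha w$ by a bounded multiple of $h\psi\delta_{\p\Omega}$. This contributes an acceptable error, by the trace inequality. We now move $(hD)^\alpha$ to the other side and use \eqref{high} once more. Both copies of $w$ are now replaced by $\vartheta(hD)w$. The composition of a tangential operator with $\vartheta(hD)$ is a pseudodifferential operator on $\R^d$, so \eqref{reduce} follows.

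Let $\zeta(x)\ge0$ be smooth, zero on $\overline\Omega$, and positive in the interior of the obstacle. By the hypotheses and uniform continuity, for $C_1$ large,
\[
\vartheta^2\Big(\sigma-\frac c2\rho+C_1\rho\big((p-1)^2+\zeta\big)\Big)\ge0.
\]
We apply \eqref{garding} to this symbol. The $\zeta$ term contributes $O(h)\|w\|^2$, since $\zeta w=0$. The $(p-1)^2$ term contributes $O(\cE_\rho^2)$, by \eqref{zeroext}. Finally, $\la\Op(\vartheta^2\rho)w,w\ra\ge\frac12\|\sqrt\rho\,w\|^2-C\cE_\rho^2$ by \eqref{high}. Together with \eqref{reduce}, this proves the lemma.
\end{proof}

\begin{lemma}\label{l:comm}
For small $h$ and all $w\in D$,
\begin{align}
2h\Im\la-Aw+b\cdot\nabla w,Qw\ra&\ge c\|\sqrt m\,w\|^2+c\|\psi\|^2-C\|\sqrt m\,e\|^2-Ch(\|w\|^2+\|e\|^2),\label{comm}\\
\la Qw,w\ra&\ge c\|w\|^2-C\|e\|^2-Ch\|\psi\|^2.\label{pos}
\end{align}
\end{lemma}

\begin{proof}
The bound \eqref{pos} is Lemma~\ref{l:garding} with $\rho=1$ and $\sigma=W$.

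For \eqref{comm} we integrate by parts. On $\p\Omega$ we have $h\nabla w=n\psi$ and $Qw=-iT_1\psi$, so
\[
h\la Aw,Qw\ra=h\la g^{jk}\p_kw,[\p_j,Q]w\ra+hX+i\la g^{rr}\psi,T_1\psi\ra_{\p\Omega},\qquad X=\la g^{jk}\p_kw,Q\p_jw\ra.
\]
For $\phi,\phi'\in H^1(\Omega)$ we have $\la\phi,Q\phi'\ra=\la Q\phi,\phi'\ra-ih\la\phi,T_1\phi'\ra_{\p\Omega}$. Since $g$ is real and symmetric, this yields
\[
h(X-\bar X)=h\la[Q,g^{jk}]\p_kw,\p_jw\ra-i\la g^{rr}\psi,T_1\psi\ra_{\p\Omega}+O(h)\|\psi\|^2.
\]
Combining the two identities,
\begin{multline*}
-2h\Im\la Aw,Qw\ra=2\Im\la[\p_j,Q]w,g^{jk}h\p_kw\ra-\Im\la h^{-1}[Q,g^{jk}]h\p_kw,h\p_jw\ra\\
-\Re\la g^{rr}\psi,T_1\psi\ra_{\p\Omega}+O(h)\|\psi\|^2.
\end{multline*}
Since $t_1\le-c$, G{\aa}rding's inequality on $\p\Omega$ bounds the second line from below by a positive multiple of $\|\psi\|^2$.

We expand the commutators in the first line to first order. They give a form of type \eqref{form}, with $\beta$ built from $g$ and $\nabla g$, and with symbol
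\[
-2g^{jk}\xi_k\p_{x_j}W+W_\xi\cdot p_x=-H_pW.
\]
The term $2h\Im\la b\cdot\nabla w,Qw\ra$ is also of this type. Its symbol is $2W$ times the Hermitian part of $b\cdot\xi$, which has norm at most $2m|\xi||W|$. By \eqref{W1} and \eqref{W2}, Lemma~\ref{l:garding} applies to the sum with $\rho=m$. The error $h\|\psi\|^2$ is absorbed by the boundary term.
\end{proof}

\subsection{The space-time bound}

We extend the coefficients by constants outside $[0,T]$, and then multiply $b,\tb,K$ by a cutoff which vanishes for $|t|\ge2$. In this subsection all norms are taken over $\R\times\Omega$.

\begin{prop}\label{p:kreiss}
There is $\gamma_0$ such that, for all $\gamma\ge\gamma_0$ and $v\in H^1L^2\cap L^2D$,
\begin{equation}\label{kreiss}
\gamma\|v\|^2+\|v\|^2_{L^\infty L^2}\lesssim\gamma^{-1}\|(\p_t+\gamma-\cA)v\|^2.
\end{equation}
\end{prop}

\begin{proof}
The term $Kv$ can be absorbed for large $\gamma$, so we consider
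\[
(i\p_t+i\gamma-A+b\cdot\nabla)v+\tb\cdot\nabla\bar v=f.
\]
We will choose, in this order, a large constant $C_0$, a small constant $\kappa$, and $\gamma_0$. Set
\[
\lambda_0=\gamma/C_0,\qquad\lambda_j=(1+\kappa/4)^j\lambda_0,\qquad\Lambda=(\lambda_0^4+D_t^2)^{1/2}.
\]
Let $\tau$ be the symbol of $i\p_t$. We take a smooth partition of unity $1=S_0+\sum_{j\ge1}(S_j^++S_j^-)$ in $\tau$. Here $S_0$ is even and supported in $|\tau|\le2\lambda_0^2$, the symbol $S_j^+$ is supported in $|\tau\lambda_j^{-2}-1|\le\kappa$, and $S_j^-(\tau)=S_j^+(-\tau)$. The pieces $v_j^\pm=S_j^\pm v$ solve
\begin{equation}\label{block}
(i\p_t+i\gamma-A+b\cdot\nabla)v_j^\pm+\tb\cdot\nabla\overline{v_j^\mp}=f_j^\pm.
\end{equation}
We include the low frequency piece by setting $v_0^\pm=S_0v$.

\emph{Step 1. The source terms.} If $P$ is a sum of the multipliers above with arbitrary signs, then
\[
[P,\beta]\Lambda=[P\Lambda,\beta]-P[\Lambda,\beta].
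\]
By \eqref{CM} and scaling, this has norm $\lesssim_\kappa\|\p_t\beta\|_{L^\infty}$ on $L^2(\R)$. We apply this for each $x$ to the coefficients of the equation in nondivergence form, and average over the signs. This gives
\[
\sum\|f_j^\pm\|^2\lesssim_\kappa\|f\|^2+N^2,\qquad N^2=\sum\lambda_j^{-4}\|v_j^\pm\|_{L^2H^2}^2.
\]
Elliptic regularity in \eqref{block} gives $N\lesssim_\kappa\|v\|+\lambda_0^{-2}(\|f\|+N)$. For large $\gamma$ we conclude that
\begin{equation}\label{sources}
\sum\big(\|f_j^\pm\|^2+\lambda_j^{-2}\|\nabla v_j^\pm\|^2\big)\lesssim_\kappa\|f\|^2+\|v\|^2.
\end{equation}

\emph{Step 2. Low and negative frequencies.} Let $w=S_0v$, and pair \eqref{block} with $w$. The real and imaginary parts give
\[
\|\nabla w\|^2\lesssim\lambda_0^2\|w\|^2+\|f_0^+\|\|w\|,\qquad\gamma\|w\|^2\lesssim(\|\nabla w\|+\|f_0^+\|)\|w\|.
\]
If $C_0$ is large, it follows that
\begin{equation}\label{low}
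\gamma\|S_0v\|+\|\nabla S_0v\|\lesssim\|f_0^+\|.
\end{equation}
For $w=v_j^-$ with $j\ge1$, the real part alone is coercive, and gives
\begin{equation}\label{neg}
\lambda_j\|v_j^-\|+\|\nabla v_j^-\|\lesssim\lambda_j^{-1}\big(\|f_j^-\|+\|\nabla v_j^+\|\big).
\end{equation}

\emph{Step 3. Positive frequencies.} Let $j\ge1$, $w=v_j^+$, $h=\lambda_j^{-1}$ and $\tilde f=f_j^+-\tb\cdot\nabla\overline{v_j^-}$. Note that $\gamma h\le C_0$. By \eqref{block},
\[
e=(ih^2\p_t-1)w+ih^2\gamma w+h^2b\cdot\nabla w-h^2\tilde f.
\]
Plancherel's theorem in $t$ and \eqref{ell} give, for small $h$,
\begin{equation}\label{esmall}
\|\sqrt\rho\,e\|\le2\kappa\|\sqrt\rho\,w\|+Ch^2\|\tilde f\|,\qquad\rho=1,m.
\end{equation}
Both $w$ and $w_t$ take values in $H^1_0$, so $\int\Re\la w_t,Qw\ra\,dt=0$. Substituting the equation,
\[
\int2\Im\la-Aw+b\cdot\nabla w,Qw\ra+2\gamma\la Qw,w\ra\,dt=\int2\Im\la\tilde f,Qw\ra\,dt.
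\]
We apply Lemma~\ref{l:comm} at each time. The terms involving $e$ are absorbed using \eqref{esmall}, if $\kappa$ is small. The error $O(\|w\|^2)$ is absorbed if $\gamma$ is large. The error $\gamma h\|\psi\|^2$ is absorbed by $h^{-1}\|\psi\|^2$. Using \eqref{ell} again, we obtain
\begin{equation}\label{plus}
\gamma\|v_j^+\|^2+\lambda_j\|\sqrt m\,v_j^+\|^2+\lambda_j^{-1}\|\sqrt m\,\nabla v_j^+\|^2\lesssim\gamma^{-1}\big(\|f_j^+\|^2+\|\nabla v_j^-\|^2\big).
\end{equation}

\emph{Step 4. Summation.} We sum the squares of \eqref{low} and \eqref{neg}, multiplied by $\gamma^{-1}$, together with \eqref{plus}, and use \eqref{sources}. For large $\gamma$ this gives the local smoothing estimate
\begin{equation}\label{smoothing}
\gamma\|v\|^2+\|\sqrt m\,\Lambda^{1/4}v\|^2+\|\sqrt m\,\Lambda^{-1/4}\nabla v\|^2\lesssim\gamma^{-1}\|f\|^2.
\end{equation}
It remains to bound $\|v(t_1)\|$ for each $t_1$. The energy identity gives
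\[
\|v(t_1)\|^2\le2\Big|\int_{-\infty}^{t_1}\la b\cdot\nabla v+\tb\cdot\nabla\bar v,v\ra\,dt\Big|+2\|f\|\|v\|.
\]
The functions $b/m$ and $\tb/m$ are bounded in $C^{1/3}_t$, uniformly in $x$. Multiplication by them, and by $1_{t<t_1}$, is therefore bounded on $H^{1/4}(\R)$. Hence the integral is $\lesssim\|\sqrt m\,\Lambda^{-1/4}\nabla v\|\|\sqrt m\,\Lambda^{1/4}v\|$, and \eqref{kreiss} follows.
\end{proof}

\subsection{Proof of Theorem~\ref{t:linear}}

After time reversal and conjugation, the adjoint equation $-\phi_t=\cA^*\phi+f$ belongs to the same class. The first order coefficients are transposed or conjugated, and their divergences enter $K$. So each statement below also applies to the adjoint problem, backward in time.

\emph{Step 1. Weak solutions.} Suppose first that $K$ is Lipschitz in $t$, and set $J=(1-\eps\cA(t))^{-1}$. As in Lemma~\ref{l:prod}(c), for small $\eps$ we have
\[
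\|J\|_{L^2\to L^2}+\|J\|_{D\to D}+\eps\|J\|_{L^2\to D}\lesssim1.
\]
Thus $J'=\eps J\cA'J$ is uniformly bounded on $L^2$, and $J\to1$, $J'\to0$ strongly as $\eps\to0$. If $v$ is a weak solution, then testing against $J^*\phi$ shows that
\begin{equation}\label{friedrichs}
(Jv)_t=\cA Jv+Jf+\eps J\cA'Jv.
\end{equation}
For general $K$, we define $J$ with $K=0$ and count $Kv$ as part of the source. In this way weak solutions are approximated by $D$ valued ones. It follows that \eqref{kreiss} holds for all weak solutions in $L^2(\R;L^2)$ with source in the same space, and that these are continuous in time. It also follows that Green's formula holds between continuous weak solutions of the direct and adjoint equations.

\emph{Step 2. Zero data.} Let $I=[t_0,t_1]\subset[0,T]$, and let $f\in L^2(I;L^2)$, extended by zero. By the adjoint version of \eqref{kreiss} and the Hahn--Banach theorem, there is a weak solution $v$ of $v_t=\cA v+f$ on $\R$ with $e^{-\gamma_0t}v\in L^2L^2$.

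For $|t|\ge2$ the flow is unitary. Hence $v=0$ for $t\le-2$, and $v$ is bounded for $t\ge2$. So \eqref{kreiss} applies to $e^{-\gamma t}v$ for every $\gamma\ge\gamma_0$. Letting $\gamma\to\infty$ shows that $v=0$ for $t\le t_0$. Taking $\gamma=\gamma_0+|I|^{-1}$ gives
\begin{equation}\label{duhamel}
\|v\|_{L^\infty(I;L^2)}\lesssim|I|^{1/2}\|f\|_{L^2(I;L^2)}.
\end{equation}
Solvability of the adjoint problem and Green's formula imply uniqueness on $I$.

\emph{Step 3. Nonzero data.} If $v_0\in D$, then Step 2 with source $\cA v_0$ produces a solution of the homogeneous equation with $v(t_0)=v_0$. By Green's formula and the adjoint version of \eqref{duhamel},
\[
\|v\|_{L^2(I;L^2)}\lesssim|I|^{1/2}\|v_0\|.
\]
The function $(t-t_0)v$ has zero data and source $v$. So \eqref{duhamel} gives $|I|\,\|v(t_1)\|\lesssim|I|\,\|v_0\|$. The evolution operators are therefore uniformly bounded on $L^2$. Part (a) follows by density and Duhamel's formula.

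\emph{Step 4. Regularity.} Fix a small $\eps$. The operator $\cA'J$ is bounded on $L^2$, so by (a) we can solve
\[
z_t=\cA z+f-\eps f_t-\eps\cA'J(z+\eps f),\qquad z(0)=v_0-\eps(\cA v_0+f(0)).
\]
Set $v=J(z+\eps f)\in CD$. Then $v(0)=v_0$, and \eqref{friedrichs} gives
\[
v_t=\cA Jz+Jf=\cA v+f.
\]
This proves (b). Since $z=v-\eps v_t$, we also see that $v_t$ is a weak solution of the differentiated equation. \qed

\subsection{Higher regularity bounds}

We now return to the operator $\cA=\cA(u)$.

\begin{prop}\label{p:higher}
Suppose that $\|u\|_{hi}\le M$ and that $\cA(u)$ satisfies \eqref{size}--\eqref{close}. Let $v_0\in H^{s-2}$, and define $v_{j+1}=\sum_{l\le j}\binom jl\cA^{(l)}(0)v_{j-l}$. Assume that $v_j\in H^1_0$ for $j\le k-2$. Then the solution of $v_t=\cA v$ belongs to $E^{k-1}$, with $\p_t^jv(0)=v_j$, and $\p_t^{k-1}v$ is continuous in $L^2$. If $T$ is small in terms of $M$, then
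\begin{equation}\label{higher}
\|v\|_{E^{k-1}}\le C(g_0,B,\|u\|_{lo})\sum_{j\le k-1}\|v_j\|_{H^{s-2-2j}}.
\end{equation}
\end{prop}

\begin{proof}
We show by induction on $j\le k-1$ that $v\in E^j$, that $\p_t^iv\in CD$ for $i<j$, and that $z=\p_t^jv$ is the weak solution of
\begin{equation}\label{diffj}
z_t=\cA z+R_j,\qquad z(0)=v_j,\qquad R_j=\sum_{l=1}^j\binom jl\cA^{(l)}\p_t^{j-l}v.
\end{equation}
The case $j=0$ is clear. Assume the claim for some $j\le k-2$. We use Lemma~\ref{l:prod}(a) throughout.

Since $\p_t^{j-l}v\in L^\infty H^{2l}$, the terms of $R_j$ with $l\ge2$ lie in $W^{1,\infty}L^2$. If $j\ge1$, then so do $R_{j-1}$ and $y=\p_t^{j-1}v$. By \eqref{diffj} for $j-1$ we have $y=J(y-\eps z+\eps R_{j-1})$. The remaining term of $R_j$ is thus
\[
j\cA'y=-j\eps\cA'Jz+j\cA'J(y+\eps R_{j-1}).
\]
Here $\cA'J$ is a Lipschitz family of bounded operators on $L^2$. So Theorem~\ref{t:linear}(b) applies to \eqref{diffj}, with a modified $K$. It gives $z\in C^1L^2\cap CD$, and \eqref{diffj} for $j+1$. Next, we apply Lemma~\ref{l:prod}(b),(c) to
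\begin{equation}\label{descend}
(1-\eps\cA)\p_t^iv=\p_t^iv-\eps\p_t^{i+1}v+\eps R_i
\end{equation}
for $i=j,\dots,0$. This shows that $v\in E^{j+1}$, and completes the induction.

For \eqref{higher}, we first apply \eqref{L2} to \eqref{diffj}, which gives
\[
\|\p_t^{k-1}v\|_{L^\infty L^2}\le C\|v_{k-1}\|+TC(M)\|v\|_{E^{k-1}}.
\]
Then we estimate the right side of \eqref{descend} in $H^{s-4-2i}$, for $i=k-2,\dots,0$. By Lemma~\ref{l:prod}(b), the terms other than $\p_t^{i+1}v$ involve only the norms $\|\p_t^lv\|_{H^{s-4-2l}}$, with constants depending on $\|u\|_{lo}$. These norms are at most $\|v_l\|_{H^{s-4-2l}}+T\|v\|_{E^{k-1}}$. For small $T$ we obtain \eqref{higher}.
\end{proof}

\section{Proof of Theorems~\ref{t:quad} and~\ref{t:cubic}}\label{s:proof}

Fix a compatible nontrapping datum $u_*\in\cH^s$, and let $g_0=g(u_*,\nabla u_*)$. Let $u_0$ be a compatible datum in a small neighborhood of $u_*$. We write $C_*$ for constants which depend only on $u_*$. We will choose $M$ large in terms of these, and then $T$ small in terms of $M$.

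Differentiating $u_t=\cN(u)$ gives
\begin{equation}\label{jets}
\p_t^j\cN(u)=\cA\p_t^ju+G_j,\qquad G_j=\sum_{l=1}^{j-1}\binom{j-1}l\cA^{(l)}\p_t^{j-l}u,\qquad j\ge1.
\end{equation}
At $t=0$ this is the recursion which defines $u_{j+1}$. By Lemma~\ref{l:prod}, $u_j$ depends continuously on $u_0$ in $H^{s-2j}$. Placing the weight on the factor $u_{j-l}$ and using \eqref{interp}, we also get $\|u_j\|_{\cH^{s-2j}}\le C_*$.

\subsection{The iteration scheme}

The unknown in the iteration is $w=u_t$. Let $\cK$ be the set of functions $w$ such that
\[
\|w\|_{E^{k-1}}+\|w\|_{L^\infty\cH^{s-2}}\le M,\qquad\p_t^jw(0)=u_{j+1}\quad(j\le k-2).
\]
It is complete for the $C([0,T];L^2)$ distance. It is nonempty for large $M$. To see this, extend the $u_j$ to $\R^d$ and take
\[
\sum_{j\le k-2}\frac{t^j}{j!}\chi(tH)u_{j+1}.
\]
Here $\chi\in C_c^\infty$ equals $1$ near $0$, and $H$ is $-\Delta+|x|^2$ in the quadratic case and $1-\Delta$ in the cubic case.

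Fix $\eps$ small in terms of $u_*$. Given $w\in\cK$, we define $u$ and $\tilde w$ in two steps.
\begin{itemize}
\item At each time, solve the elliptic problem
\begin{equation}\label{it1}
u-\eps\cN(u)=u_0+\int_0^tw\,dt'-\eps w,\qquad u|_{\p\Omega}=0.
\end{equation}
\item Solve the linear problem
\begin{equation}\label{it2}
\tilde w_t=\cA(u)\tilde w,\qquad\tilde w|_{\p\Omega}=0,\qquad\tilde w(0)=u_1.
\end{equation}
\end{itemize}

\subsection{The iteration scheme: uniform bounds}

By Lemma~\ref{l:prod}(c) and the inverse function theorem, $1-\eps\cN$ is a diffeomorphism from a neighborhood of $u_*$ in $H^{s-1}\cap H^1_0$ onto an open subset of $H^{s-3}$. Let $\phi$ be the right side of \eqref{it1}. It equals $u_0-\eps\cN(u_0)$ at $t=0$, and varies by $O(T^{1/2}M)$ in $H^{s-3}$. Hence \eqref{it1} has a unique solution near $u_*$, and $u(0)=u_0$.

Now $g^{jk}\p_j\p_ku$ and $g-I$ are bounded in $H^{s-2}$, so $u$ is bounded in $H^s$ by elliptic regularity. Taking difference quotients in time, we obtain successively
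\[
(1-\eps\cA)\p_t^ju=\p_t^j\phi+\eps G_j,\qquad1\le j\le k-1.
\]
The right side lies in $H^{s-2-2j}$, so Lemma~\ref{l:prod} gives $\|u\|_{hi}\le C(M)$. For $j\le k-2$, the functions $u_j\in H^1_0$ solve the same equations at $t=0$. Therefore $\p_t^ju(0)=u_j$. By \eqref{lo}, it follows that $\|u\|_{lo}\le C_*$ for small $T$.

In the quadratic case we write $\cN(u)=\bar\cA u$, using \eqref{Abar} with $u'=0$. Then Lemma~\ref{l:weights}(a) gives $\|\la x\ra^{s-2}u\|_{L^\infty H^2}\le C(M)$.

We can now check the hypotheses of Theorem~\ref{t:linear}. The bound on $\|u\|_{lo}$ gives \eqref{size} with a constant $C_*$. Lemma~\ref{l:decay} bounds the left side of \eqref{decay} by $C_*+T^{1/6}C(M)$. So we may fix $B$, and then $\eta$, in terms of $u_*$ alone. By the same lemma, the left side of \eqref{close} is at most
\[
C_*\|u_0-u_*\|_{\cH^s}+T^{1/2}C(M).
\]
This is less than $\eta$ if the neighborhood and $T$ are small.

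The formal time derivatives of $\tilde w$ at $t=0$ are the functions $u_{j+1}$. Since $u_0$ is compatible, Proposition~\ref{p:higher} applies and gives $\|\tilde w\|_{E^{k-1}}\le C_*$. In the quadratic case, Lemma~\ref{l:weights}(b) also gives $\|\la x\ra^{s-2}\tilde w\|_{L^\infty L^2}\le C_*$ for small $T$. Thus $\tilde w\in\cK$ if $M$ was chosen large enough.

\subsection{The iteration scheme: weak convergence}

Let $w,w'\in\cK$. By \eqref{Abar}, \eqref{it1} and Lemma~\ref{l:prod}(c),
\[
\|u-u'\|_{L^\infty H^2}\le C_*\|w-w'\|_{L^\infty L^2}.
\]
The difference $\tilde w-\tilde w'$ solves \eqref{lin} with zero data and source $(\cA(u)-\cA(u'))\tilde w'$. Since $\tilde w'$ is bounded in $C^2$, \eqref{L2} gives
\[
\|\tilde w-\tilde w'\|_{L^\infty L^2}\le TC(M)\|w-w'\|_{L^\infty L^2}.
\]
So for small $T$ there is a fixed point $w=\tilde w$.

Differentiating \eqref{it1} and using \eqref{it2}, we find
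\[
(1-\eps\cA)u_t=w-\eps w_t=(1-\eps\cA)w.
\]
Both $u_t$ and $w$ take values in $D$, so $u_t=w$. Then \eqref{it1} reduces to $u_t=\cN(u)$, and we have constructed a solution with $\|u\|_{E^k}\le C(M)$. Its metric is nontrapping at each time, by Corollary~\ref{c:stable}.

To prove continuity in time we use the following observation. Suppose that two solutions $u,u'$, bounded in $E^k$, are compared at times $t,t'$. Let $\delta$ be the distance between them in the norms $\|\p_t^l\cdot\|_{H^{s-2l-1}}$, $l\le k-1$. Then
\begin{equation}\label{top}
\sum_{j\le k}\|\p_t^ju(t)-\p_t^ju'(t')\|_{H^{s-2j}}\lesssim\|\p_t^ku(t)-\p_t^ku'(t')\|+\delta.
\end{equation}
Indeed, for $j=k-1,\dots,1$ we subtract the elliptic equations $\cA\p_t^ju=\p_t^{j+1}u-G_j$. By Lemma~\ref{l:prod}(b), the differences of $\cA$ and of $G_j$ contribute $O(\delta)$ in $H^{s-2-2j}$. For $j=0$ we subtract the equations \eqref{qnls}, for which the differences of $g$ and $F$ are $O(\delta)$ in $H^{s-2}$.

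We apply \eqref{top} with $u'=u$. As $t'\to t$ we have $\delta\to0$ by interpolation, and $\p_t^ku$ is continuous in $L^2$ by Proposition~\ref{p:higher}. Hence $u\in C([0,T];H^s)$. In the quadratic case, Lemma~\ref{l:weights}(b) applied to $u_t=\bar\cA u$ shows that $u\in C([0,T];\cH^s)$.

\subsection{Uniqueness and weak Lipschitz dependence}

The conditions \eqref{size}--\eqref{close} are preserved under averaging of the coefficients. Let $u,u'$ be two of the solutions constructed above. The functions $\theta u+(1-\theta)u'$ obey the bounds which we used to verify these conditions. Therefore Theorem~\ref{t:linear} applies to $\bar\cA$, and \eqref{Abar} gives
\begin{equation}\label{lip}
\|u-u'\|_{L^\infty L^2}\le C_*\|u_0-u_0'\|.
\end{equation}

Now let $u'\in C([0,T];\cH^s)$ be any solution with datum $u_0$. By the equation, $u'\in E^k$. So the same argument applies on a shorter interval, and $u'=u$ there. Since $u(t)$ is compatible and nontrapping for every $t$, we can restart the argument at any time. Hence $u'=u$ on $[0,T]$.

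\subsection{Continuous dependence on the initial data}

Let $u_0^n\to u_0$ in $\cH^s$, and write $\cA_n=\cA(u^n)$. By \eqref{lip}, the uniform $E^k$ bound and interpolation, the quantity $\delta$ in \eqref{top} for $u^n(t)$ and $u(t)$ tends to zero uniformly in $t$. In particular $\cA_n\to\cA$ uniformly, as operators from $D$ to $L^2$. The top derivatives $z^n=\p_t^ku^n$ and $z=\p_t^ku$ solve
\[
z^n_t=\cA_nz^n+G_k^n,\qquad z_t=\cA z+G_k,
\]
and $z^n(0)\to z(0)$ in $L^2$.

Let $y^n$ solve $y^n_t=\cA_ny^n+G_k$ with $y^n(0)=z(0)$. We claim that $y^n\to z$ in $C([0,T];L^2)$. By \eqref{L2} and density, it suffices to prove this with $z(0)$ and $G_k$ replaced by elements of $D$ and $W^{1,1}L^2$. In that case $z\in CD$ by Theorem~\ref{t:linear}(b). Then $y^n-z$ has source $(\cA_n-\cA)z\to0$, and the claim follows.

By Lemma~\ref{l:prod}(a) and \eqref{top}, we have $\|G_k^n-G_k\|\lesssim\|z^n-z\|+o(1)$ at each time. Applying \eqref{L2} to $z^n-y^n$ gives
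\[
\|z^n(t)-z(t)\|\lesssim o(1)+\int_0^t\|z^n-z\|\,dt'.
\]
By Gr\"onwall's inequality and \eqref{top}, $u^n\to u$ in $C([0,T];H^s)$. In the quadratic case, Lemma~\ref{l:weights}(b) applied to $(u^n-u)_t=\bar\cA(u^n-u)$ upgrades this to convergence in $C([0,T];\cH^s)$. This completes the proof of both theorems. \qed

\end{document}
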